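\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cV}{{\cal V}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1} {\it #2}\medskip}
\newcommand{\prf}{\noindent{\it Proof:} }
\newcommand{\finproof}{\hfill\rule{5pt}{5pt}\medskip}

\title{Completeness of the boundary symmetry\\ of the open $U_q(\widehat{gl_n})$ spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doikou showed that the transfer matrix of the open $U_q(\widehat{gl_n})$ spin chain with one non-diagonal boundary commutes with a family of boundary non-local charges. We prove that, in the vector representation, there is no further symmetry. Every joint eigenspace of the transfer matrices is a single irreducible multiplet of the charges, and every operator commuting with the transfer matrices is a polynomial in them and the charges. This holds for the homogeneous chain, for every rank and length, and for all parameters at which the $B$-type Hecke algebra is semisimple and $q^2\ne1$. For large rank this condition is also necessary. The main step is to show that the transfer matrix generates a maximal commutative subalgebra of the Hecke algebra. For real parameters we obtain the exact number of eigenvalues and their multiplicities.
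\end{abstract}

\section{Introduction}

An integrable open spin chain is specified by solutions of the Yang--Baxter and reflection equations \cite{Ch,Sk}. For $U_q(\widehat{gl_n})$ both can be built from the $B$-type Hecke algebra \cite{Ji,LM,DM}. With trivial boundaries the transfer matrix is $U_q(gl_n)$ invariant \cite{KS,MN}. Doikou \cite{Do} made one boundary non-diagonal and extracted non-local charges from the asymptotics of the double-row monodromy matrix. Her main result, Proposition 4.3 of \cite{Do}, is that these charges commute with the transfer matrix.

Such a result bounds the degeneracies of the spectrum from below. To show that the bound is attained one needs two more facts. First, the charges must act irreducibly on the multiplicity spaces of the Hecke algebra. This is a form of Schur--Weyl duality, known for the corresponding coideal subalgebras and generic parameters \cite{BWW,SW}. Second, the transfer matrix must separate all states in all simple modules of the Hecke algebra. This is the harder part.

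For the periodic rational chain the second fact is a theorem of Mukhin, Tarasov and Varchenko \cite{MTV1,MTV2}. They suggested in \cite{MTV2} that it should have a Hecke analogue involving reflecting boundaries. The relevant commutative subalgebras were constructed by Isaev, Ogievetsky and Kirillov \cite{IO,IK}. Maillet and Niccoli \cite{MaN} proved simplicity of the spectrum of open $Y(gl_n)$ and $U_q(\widehat{gl_2})$ chains for generic inhomogeneities and suitable boundary matrices. This does not cover the homogeneous chain, which is the one with a local Hamiltonian. Degeneracies of homogeneous open chains have been examined numerically, see e.g.\ \cite{GHNS,NR}, but we know of no proof of the second fact for them.

Here we prove both facts for the chain of \cite{Do} with trivial left boundary and the vector representation on each of the $N$ sites. We also allow right boundary matrices with any number $r$ of non-diagonal blocks; the matrix of \cite{Do} has $r=1$. For the homogeneous chain the only hypothesis is that
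\begin{equation}\label{Delta}
\Delta_N=\prod_{k=1}^{N}(1-q^{2k})\prod_{k=1-N}^{N-1}(1+Q^2q^{2k})
\end{equation}
does not vanish, where $q,Q$ are the Hecke parameters. The remaining boundary parameter is arbitrary. The main result is Proposition 4.2: each joint eigenspace of the transfer matrices is one irreducible multiplet of the charges, and the charges and transfer matrices generate the whole commutant. Proposition 4.3 shows that the condition $\Delta_N\neq0$ is necessary when $r\ge1$ and $n\ge N+2r$.

The proof does not use the Bethe ansatz. We treat the inhomogeneities as variables and let the affine Hecke algebra act on vector-valued Laurent polynomials in them, as in the theory of the boundary qKZ equation \cite{SV}. We show that an invariant polynomial of lowest degree generates this module, and that its values are cyclic vectors for the transfer matrix. Invariants of lowest degree serve as cyclic vectors already in \cite{MTV2}. Our generation statement is modelled on Bellamy's theorem on Verma modules of rational Cherednik algebras at $t=0$ \cite{Be}, although the proof below does not rely on it. Section 2 introduces the chain and the charges, section 3 constructs the cyclic vector, and section 4 determines the symmetry.

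\section{The reflection equation}

We fix $q,Q\in\C^\times$ and $\nu\in\C$, and set $\omega=q-q^{-1}$, $\omega_0=Q-Q^{-1}$.

\subsection{The $B$-type Hecke algebra}

\stm{Definition 2.1.}{The algebra $H_N$ has generators $g_0,\dots,g_{N-1}$ and relations
\begin{gather*}
(g_i-q_i)(g_i+q_i^{-1})=0,\qquad g_0g_1g_0g_1=g_1g_0g_1g_0,\\
g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1}\quad(i\ge1),\qquad [g_i,g_j]=0\quad(|i-j|>1),
\end{gather*}
where $q_0=Q$ and $q_i=q$ for $1\le i<N$.}

Let $*$ be the linear anti-automorphism fixing every $g_i$. A vector in an $H_N$-module is called {\it invariant} if each $g_i$ acts on it as $q_i$. The Murphy elements $L_1=g_0$, $L_{l+1}=g_lL_lg_l$ commute with each other, and $L_{l+1}$ commutes with $H_l$.

We shall use the following standard facts \cite{Ar,AK,LyM}. For $q^2\ne1$, the algebra $H_N$ is semisimple if and only if $\Delta_N\ne0$. In that case its simple modules $S^\Lambda$ are labelled by pairs of partitions $\Lambda=(\alpha,\beta)$ of total size $N$, and $S^\Lambda$ has a basis indexed by the standard tableaux of shape $\Lambda$. The element $L_l$ is diagonal in this basis. Its eigenvalue is $Qq^{2(j-i)}$ if $l$ lies in box $(i,j)$ of $\alpha$, and $-Q^{-1}q^{2(j-i)}$ if $l$ lies in box $(i,j)$ of $\beta$. We call these numbers {\it contents}. The sequence of contents determines the tableau, and the multiset of contents determines $\Lambda$. We put
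\[
E_*=\bigoplus_\Lambda S^\Lambda ,
\]
which is a faithful $H_N$-module.

Let $V=\C^n$ have basis $v_1,\dots,v_n$, fix $0\le r\le n/2$, and write $\bar a=n+1-a$. Define
\begin{equation}\label{rep}
g(v_a\otimes v_b)=\begin{cases}v_b\otimes v_a,&a<b,\\ q\,v_a\otimes v_a,&a=b,\\ v_b\otimes v_a+\omega\,v_a\otimes v_b,&a>b,\end{cases}
\qquad
g_0v_a=\begin{cases}v_{\bar a}+\omega_0v_a,&a\le r,\\ Qv_a,&r<a\le n-r,\\ v_{\bar a},&a>n-r.\end{cases}
\end{equation}
Let $g_i$ act as $g$ on sites $i,i+1$, and let $g_0$ act on site $1$. This makes $\cV=V^{\otimes N}$ an $H_N$-module \cite[section 2.2]{SW}, and $r=1$ gives the representation of \cite{Do}. All generators act by symmetric matrices. For $r\ge N$ the module is faithful, since $v_{n-N+1}\otimes\dots\otimes v_n$ generates a regular representation.

\subsection{The open spin chain}

Set
\[
g_i(x)=g_i-xg_i^{-1}\ \ (i\ge1),\qquad k(x)=g_0-x^2g_0^{-1}+\nu x,\qquad d(x)=Q+\nu x-Q^{-1}x^2 .
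\]
These satisfy the Yang--Baxter, reflection and unitarity relations \cite{Ji,LM,DM}:
\begin{gather}
g_i(x)g_{i+1}(xy)g_i(y)=g_{i+1}(y)g_i(xy)g_{i+1}(x),\label{ybe}\\
g_1(x/y)k(x)g_1(xy)k(y)=k(y)g_1(xy)k(x)g_1(x/y),\label{re}\\
g_i(x)g_i(x^{-1})=(q-x/q)(q-x^{-1}/q),\qquad k(x)k(x^{-1})=d(x)d(x^{-1}).\label{uni}
\end{gather}
For inhomogeneities $z=(z_1,\dots,z_N)$ define
\[
y_1(x)=k(x),\qquad y_{l+1}(x;z)=g_l(x/z_l)\,y_l(x;z)\,g_l(xz_l).
\]
The double-row monodromy matrix is $y_{N+1}$, acting on $\cV\otimes V$. The last factor is the auxiliary space. The transfer matrix is
\begin{equation}\label{t}
t(x;z)=\tr_{N+1}\big(M_{N+1}\,y_{N+1}(x;z)\big),\qquad M=\operatorname{diag}(q^{n-1},q^{n-3},\dots,q^{1-n}).
\end{equation}
Take $r=1$, $z=(1,\dots,1)$, $x=e^{-2\lambda}$, $q=e^{i\mu}$, $Q=ie^{i\mu m}$ and $\nu=-2i\cosh 2i\mu\zeta$. Then $K(\lambda)=-ik(x)/2x$ is the boundary matrix of \cite{Do}. Up to a scalar factor, (\ref{t}) is her transfer matrix for $K^{(l)}={\mathbb I}$ in the vector representation.

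The trace can be evaluated as in \cite[section 3]{IK}. One has $\tr_2(M_2g^{\pm1})=q^{\pm n}$ and $\tr_2(M_2gX_1g^{-1})=\tr(MX)$ for $X\in\End V$. Hence, for $X\in\End\cV$,
\[
\tr_{N+1}\big(M_{N+1}g_N(u)Xg_N(v)\big)=(1-u)(1-v)\tr_N(M_NX)+\omega(q^n-q^{-n}uv)X .
\]
With $\varphi_l=(1-x/z_l)(1-xz_l)$, iteration gives
\begin{equation}\label{J}
t=\varphi_1\cdots\varphi_N\tr\big(Mk(x)\big)+\omega(q^n-q^{-n}x^2)J,\qquad
J(x;z)=\sum_{l=1}^N\varphi_{l+1}\cdots\varphi_N\,y_l(x;z).
\end{equation}
The polynomial $J$ has values in $H_N$ and does not depend on $n$ or $r$. Its coefficients in $x$ commute with each other \cite{Sk,IK}.

\stm{Definition 2.2.}{For $\xi\in(\C^\times)^N$, the Bethe algebra $\cB(\xi)\subset H_N$ is the unital algebra generated by the coefficients of $J(x;\xi)$. We call $\xi$ admissible if $\xi=(1,\dots,1)$, or if $d(\xi_i^{\pm1})\ne0$ for all $i$ and $\xi_i^{\pm1}\xi_j^{\pm1}\ne q^2$ for all $i\ne j$ and all signs.}

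For $\omega\ne0$, the image of $\cB(\xi)$ in $\End\cV$ is the unital algebra generated by the $t(x;\xi)$. Note also that $J(x;z)^*=J(x;z^{-1})$.

Let $s_0$ invert $z_1$, let $s_i$ exchange $z_i$ and $z_{i+1}$ for $1\le i<N$, and let $s_N$ invert $z_N$. These generate the group $W$ of signed permutations, as do $s_0,\dots,s_{N-1}$ alone. Put
\[
\rho_0(z)=\frac{k(z_1)}{d(z_1)},\qquad \rho_i(z)=\frac{g_i(z_{i+1}/z_i)}{q-z_{i+1}/(qz_i)}\quad(1\le i<N),\qquad \rho_N=1 .
\]
For $\omega\neq0$ we have (see also \cite{IK})
\begin{equation}\label{inter}
\rho_i(z)\,J(x;s_iz)=J(x;z)\,\rho_i(z),\qquad 0\le i\le N.
\end{equation}
For $i=N$ this holds because $z_N$ enters $J$ only through $\varphi_N$. For $i<N$, relations (\ref{ybe}) and (\ref{re}) give the same identity with $y_{N+1}$ in place of $J$. Now take the trace in a faithful tensor representation and use (\ref{J}).

\subsection{Boundary non-local charges}

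The charges of \cite{Do} come from the limit $\lambda\to\infty$, that is, from $y_{N+1}(0;z)=L_{N+1}$. They are the entries of $L_{N+1}$, regarded as an $n\times n$ matrix over $\End\cV$. Let $\cQ_N$ be the unital algebra they generate. A subspace $X\subset\cV$ is stable under $\cQ_N$ exactly when $X\otimes V$ is stable under $L_{N+1}$.

Since $L_{N+1}$ commutes with $H_N$, so does $\cQ_N$. By (\ref{J}) it commutes with $t$, which is Doikou's result in this representation. If $\Delta_N\ne0$, then
\begin{equation}\label{dec}
\cV=\bigoplus_\Lambda\cM_\Lambda\otimes S^\Lambda,\qquad \cM_\Lambda=\Hom_{H_N}(S^\Lambda,\cV),
\end{equation}
and the charges act on the $\cM_\Lambda$. We need the following version of the duality in \cite{BWW,SW}, for the charges themselves and at fixed parameters.

\stm{Proposition 2.1.}{If $\Delta_N\ne0$, every non-zero $\cM_\Lambda$ is an irreducible $\cQ_N$-module.}

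\prf The joint eigenspaces of $L_1,\dots,L_N$ in $\cV$ are the spaces $\cM_\Lambda\otimes v$, with $v$ a tableau vector. We show by induction on $N$ that they are irreducible; the case $N=0$ is trivial.

Such an eigenspace $X'$ is the eigenspace of $L_N$, with some eigenvalue $c$, in $X\otimes V$. Here $X\subset V^{\otimes(N-1)}$ is a joint eigenspace of $L_1,\dots,L_{N-1}$. Let $\Pi:X\otimes V\to X'$ be the spectral projector. Let $0\ne X''\subset X'$ be stable under $\cQ_N$, and let $X_1\subset X$ be the smallest subspace with $X''\subset X_1\otimes V$.

By (\ref{rep}), the entries of $g$ with respect to its second factor span $\End V$. Hence $X_1\otimes V=(1\otimes\End V)X''$ is spanned by the vectors
\begin{equation}\label{span}
(1\otimes\phi)\,g_N(u\otimes v),\qquad u\in X'',\ v\in V,\ \phi\in V^*,
\end{equation}
where $\phi$ acts on site $N+1$. Now $L_Ng_N=g_N^{-1}L_{N+1}$, and $L_{N+1}$ preserves $X''\otimes V$. So $L_N$ maps (\ref{span}) into $X_1\otimes V$. Thus $X_1$ is stable under $\cQ_{N-1}$, and $X_1=X$ by induction. Consequently $X'$ is spanned by the vectors $(1\otimes\phi)\Pi g_N(u\otimes v)$.

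Multiply $g_NL_N=L_{N+1}(g_N-\omega)$ by $\Pi$ on both sides. This gives
\[
(L_{N+1}-c)\,\Pi g_N\Pi=\omega L_{N+1}\qquad\text{on }X'\otimes V .
\]
The right side is invertible. Hence so is $L_{N+1}-c$, and $\Pi g_N\Pi$ is a polynomial in $L_{N+1}$ on this space. It therefore preserves $X''\otimes V$, and so $X'\subset X''$. \finproof

\section{The Bethe algebra}

Throughout this section $\Delta_N\ne0$.

\subsection{The affine Hecke algebra}

Let $P=\C[z_1^{\pm1},\dots,z_N^{\pm1}]$, let $\F$ be its field of fractions, and let $E$ be a finite-dimensional $H_N$-module. On $\F\otimes E$ consider the operators $\sigma_i=\rho_i(z)s_i$, $0\le i\le N$. By (\ref{ybe})--(\ref{uni}) they are involutions satisfying the braid relations of the affine diagram $C_N^{(1)}$.

Choose $p\in\C^\times$ with $p^2cc'\ne1$ for all contents $c,c'$, and put $q_N=p$. Define
\begin{gather}
T_i=q_i+c_i(z)(\sigma_i-1),\qquad 0\le i\le N,\label{T}\\
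c_0=\frac{d(z_1)}{1-z_1^2},\qquad c_i=\frac{qz_i-q^{-1}z_{i+1}}{z_i-z_{i+1}}\quad(1\le i<N),\qquad c_N=\frac{pz_N-p^{-1}z_N^{-1}}{z_N-z_N^{-1}}.\notag
\end{gather}
With $s_i$ in place of $\sigma_i$ these are Noumi's operators at critical level. They satisfy $(T_i-q_i)(T_i+q_i^{-1})=0$ and the braid relations of type $C_N^{(1)}$ \cite{No,Sa,DEZ}. Each such relation involves at most two of the $s_i$, and these generate a finite Coxeter group acting faithfully on $\F$. The relation is therefore an identity in the skew group algebra of that group, so it also holds for (\ref{T}). In particular, $T_0,\dots,T_{N-1}$ define a new action of $H_N$. Its invariants are the vectors fixed by $\sigma_0,\dots,\sigma_{N-1}$.

Introduce the divided differences
\[
\delta_0=\frac{\omega_0z_1^2+\nu z_1}{1-z_1^2}(s_0-1),\qquad
\delta_i=\frac{\omega z_{i+1}}{z_i-z_{i+1}}(s_i-1),\qquad
\partial=\frac{1}{z_N-z_N^{-1}}(1-s_N).
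\]
They preserve $P$, and (\ref{T}) becomes
\begin{equation}\label{T2}
T_i(h\otimes e)=s_ih\otimes g_ie+\delta_ih\otimes e\quad(i<N),\qquad T_N=p-(pz_N-p^{-1}z_N^{-1})\,\partial .
\end{equation}
For the operator of multiplication by a function $h$ we have
\begin{equation}\label{cross}
T_i\,h=(s_ih)\,T_i+(\delta_ih)\quad(i<N),\qquad \partial\,h=(s_Nh)\,\partial+(\partial h).
\end{equation}
Let $\cA$ be the algebra of operators on $P\otimes E$ generated by $P$, $T_0,\dots,T_{N-1}$ and $\partial$. It contains $T_N$ and the elements
\[
Y_l=T_{l-1}\cdots T_1T_0T_1\cdots T_{N-1}\,T_N\,T_{N-1}^{-1}\cdots T_l^{-1},\qquad 1\le l\le N.
\]
By Bernstein's theorem \cite{Lu} the $Y_l$ commute with each other. Moreover, for each symmetric polynomial $F$, the element
\[
C_F=F(Y_1+Y_1^{-1},\dots,Y_N+Y_N^{-1})
\]
commutes with $T_0,\dots,T_N$.

Suppose that $T_N$ acts as the scalar $p$ on a module for $T_0,\dots,T_N$. Then $Y_l$ acts as $pL_l$. On a summand isomorphic to $S^\Lambda$, the element $C_F$ is then the scalar $\chi_\Lambda(F)$ obtained by evaluating $F$ at the numbers $pc+(pc)^{-1}$, where $c$ runs over the contents of $\Lambda$. By the choice of $p$, the characters $\chi_\Lambda$ are pairwise distinct.

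\stm{Proposition 3.1.}{The element $C_F$ acts on $P\otimes S^\Lambda$ as the scalar $\chi_\Lambda(F)$.}

\prf On $1\otimes S^\Lambda$ we have $T_i=g_i$ for $i<N$ and $T_N=p$, so the claim holds there. In appendix A we check that $C_F$ commutes with multiplication by $P$. \finproof

\subsection{Invariants of lowest degree}

\stm{Proposition 3.2.}{There is an invariant $f\in P\otimes E_*$ with $\cA f=P\otimes E_*$.}

\prf By Proposition 3.1, the projections onto the summands $P\otimes S^\Lambda$ belong to $\cA$. So it suffices to find an invariant generator of $P\otimes E$ for each simple module $E=S^\Lambda$, and to add these generators.

{\bf 1.} Filter $P$ by $\deg z_1^{a_1}\cdots z_N^{a_N}=\sum_l|a_l|$, and let $\bar P$ be the associated graded ring. The $s_i$ and $\delta_i$ preserve the filtration, and $\partial$ lowers it by one. For an $H_N$-module $U$, let $G(U)=\bar P\otimes U$ be the associated graded space of $P\otimes U$. On it $z_l^{\pm1}$, $T_i$ and $\partial$ induce operators of degrees $1$, $0$ and $-1$. These operators still satisfy (\ref{T2}) and (\ref{cross}). Write $G=G(E)$. By Proposition 3.1, $C_F$ acts on $G$ as $\chi_\Lambda(F)$.

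{\bf 2.} The operators $\sigma_0,\dots,\sigma_{N-1}$ define a semilinear action $w\mapsto\sigma_w$ of $W$ on $\F\otimes E$. The sum $\sum_w\sigma_w$ is non-zero, by linear independence of field automorphisms. So there is a non-zero invariant, and multiplication by a $W$-invariant polynomial puts it in $P\otimes E$. Its leading term is an invariant in $G$.

Let $m$ be the least degree in which $G$ has a non-zero invariant $\bar f$. Since $H_N$ is semisimple, $\bar f$ is the leading term of an invariant $f\in P\otimes E$. Let $G'\subset G$ be the graded submodule generated by $\bar f$ under the operators of step 1.

It is enough to prove $G'_0\ne0$. In that case some combination of words of degree $-m$ in the generators sends $f$ to a non-zero vector of $1\otimes E$. As $E$ is simple, this vector generates $P\otimes E$.

{\bf 3.} Suppose that $G'_0=0$. Let $R^j$ be the submodule generated by $G'_0,\dots,G'_j$, so that $R^0=0$. Fix $j\ge1$, and let $U$ be the degree $j$ part of $R^j/R^{j-1}$. This quotient vanishes in degrees below $j$. Hence $U$ is an $H_N$-module killed by $\partial$, and $T_N=p$ on $U$ by (\ref{T2}).

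If $S^{\Lambda'}$ occurs in $U$, then $C_F$ acts on it both as $\chi_{\Lambda'}(F)$ and as $\chi_\Lambda(F)$. This forces $\Lambda'=\Lambda$. So $U$ is a sum of copies of $E$, and $G(U)$ has no non-zero invariant in degree below $m$.

By (\ref{cross}), the space $\bar P\,U$ is stable under $T_0,\dots,T_{N-1}$ and $\partial$. It is therefore all of $R^j/R^{j-1}$. Again by (\ref{cross}), the surjection
\[
G(U)\to R^j/R^{j-1},\qquad h\otimes u\mapsto hu,
\]
is $H_N$-linear, and it raises degrees by $j$. By semisimplicity, $R^j/R^{j-1}$ has no non-zero invariant in degree below $m+j$. In particular it has none in degree $m$. As this holds for every $j\ge1$, the module $R^m$ has none in degree $m$. But $\bar f\in R^m$, a contradiction. \finproof

\subsection{A cyclic vector}

\stm{Proposition 3.3.}{For every admissible $\xi$, the $\cB(\xi)$-module $E_*$ has a cyclic vector.}

\prf Let $\cO\subset\F$ be the ring of functions regular at all points of the orbit $W\xi$. Each of its elements has a $W$-invariant denominator not vanishing at $\xi$, so $s_i$, $\delta_i$ and $\partial$ preserve $\cO$. Let $\cR$ be the commutative $\cO$-algebra of operators on $\F\otimes E_*$ generated by the coefficients of $J(x;z)$. Evaluation at $\xi$ maps $\cR$ to $\cB(\xi)$.

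By (\ref{inter}) the coefficients of $J$ commute with all $\sigma_i$, and hence with all $T_i$ and $\partial$. So (\ref{cross}) gives
\begin{equation}\label{stab}
T_i\,\cR\subset\cR\,T_i+\cR\quad(i<N),\qquad \partial\,\cR\subset\cR\,\partial+\cR .
\end{equation}
Let $f$ be as in Proposition 3.2. We shall express $\partial f$ through $J$. Put
\[
D(x;z)=d(x)\prod_{l<N}\Big(q-\frac{x}{qz_l}\Big)\Big(q-\frac{xz_l}{q}\Big),\qquad
S_\pm=\frac{J(z_N^{\pm1};z)}{D(z_N^{\pm1};z)} .
\]
Since $\varphi_N$ vanishes at $x=z_N$, we have $J(z_N;z)=y_N(z_N;z)$. Moving all the $s_i$ to the right then shows that
\begin{equation}\label{scat}
\sigma_{N-1}\cdots\sigma_1\sigma_0\sigma_1\cdots\sigma_{N-1}=S_+\,s_N .
\end{equation}
The left side is an involution and fixes $f$. Also $s_NS_+s_N=S_-$. Therefore
\begin{equation}\label{df}
S_+S_-=1,\qquad s_Nf=S_-f,\qquad \partial f=\frac{1-S_-}{z_N-z_N^{-1}}\,f .
\end{equation}

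\noindent$\bullet$ {\it The case $d(\xi_i^{\pm1})\ne0$ for all $i$.} By admissibility and $q^2\ne1$, the function $D(z_N^{-1};z)$ is a unit in $\cO$. Since $k(\pm1)=d(\pm1)$, relation (\ref{uni}) shows that each $y_l(\pm1;z)$ is a scalar, and that $y_N(\pm1;z)=D(\pm1;z)$. Division with remainder thus gives
\[
J(x;z)-D(x;z)=(x^2-1)R(x)+a+bx,\qquad R(x)\in\cR[x],\quad a,b\in P .
\]
The left side vanishes when $x=z_N=\pm1$. Hence $a+bz_N^{-1}$ is divisible by $z_N^2-1$ in $P$. Setting $x=z_N^{-1}$, we find $(1-S_-)/(z_N-z_N^{-1})\in\cR$, and so $\partial f\in\cR f$.

By (\ref{stab}) and the invariance of $f$, the space $\cR f$ is now stable under all generators of $\cA$. It therefore contains $\cA f\supset1\otimes E_*$. Evaluating at $\xi$ gives $E_*=\cB(\xi)f(\xi)$.

\medskip
\noindent$\bullet$ {\it The case $\xi=(1,\dots,1)$ and $d(1)=0$.} Now
\[
k(x)=(1-x)\big((1+x)g_0-\omega_0x\big),\qquad d(x)=(1-x)(Q+x/Q).
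\]
Cancel the factor $1-x$ from $J$ and $D$. This changes none of $\cR$, $\cB(\xi)$ and $S_\pm$. It makes $D(z_N^{\pm1};z)$ units, because $Q^2\ne-1$. Then $S_\pm$ and $(S_+-S_-)/(z_N-z_N^{-1})$ lie in $\cR$, and (\ref{df}) gives
\[
(1+S_+)\,\partial f=\frac{S_+-S_-}{z_N-z_N^{-1}}\,f\in\cR f .
\]
Let $\Theta=\prod_{w\in W}\sigma_w(1+S_+)\sigma_w^{-1}\in\cR$. It commutes with $\sigma_0,\dots,\sigma_{N-1}$ and $S_+$. By (\ref{scat}) it commutes with $s_N$, and hence with $\cA$. Also $\Theta\,\partial f\in\cR f$. By (\ref{stab}), the vectors $h$ with $\Theta^jh\in\cR f$ for some $j\geq1$ form a space stable under $\cA$. This space contains $f$, and therefore $1\otimes E_*$.

At $\xi$ we have $S_+=(2g_0-\omega_0)/(Q+Q^{-1})=2\Pi-1$, where $\Pi$ is the projector onto the eigenspace $g_0=Q$. So $\Pi\in\cB(\xi)$ and $\Theta(\xi)=2^{|W|}\Pi$. It follows that $\Pi E_*\subset\cB(\xi)f(\xi)$.

The substitution $Q\to-Q^{-1}$ preserves $H_N$, $k(x)$, $J$ and the hypotheses. The same argument therefore gives $f'$ with $(1-\Pi)E_*\subset\cB(\xi)f'(\xi)$. The vector $\Pi f(\xi)+(1-\Pi)f'(\xi)$ is cyclic. \finproof

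\section{The full symmetry of the open spin chain}

We first describe the Bethe algebra, and then pass to the spin chain.

\stm{Proposition 4.1.}{Let $\Delta_N\ne0$ and let $\xi$ be admissible. Then $\cB(\xi)$ is its own commutant in $\End E_*$. In particular it is a maximal commutative subalgebra of $H_N$, of dimension $\sum_\Lambda\dim S^\Lambda$. Each of its joint eigenspaces in $E_*$ is one-dimensional.}

\prf A faithful cyclic module over a commutative algebra is the regular module. This proves the first two assertions.

The dual of $E_*$, made into an $H_N$-module by $*$, again contains each simple module once. Also $\cB(\xi)^*=\cB(\xi^{-1})$, and $\xi^{-1}$ is admissible. By Proposition 3.3 there is a covector $\ell$ such that every covector has the form $\ell\circ b$ with $b\in\cB(\xi)$. A joint eigenvector killed by $\ell$ would be killed by all covectors. So $\ell$ is injective on each joint eigenspace. \finproof

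\stm{Proposition 4.2.}{Let $\Delta_N\ne0$, and let $n$, $r$ and $\nu$ be arbitrary. For the homogeneous chain, and more generally for every admissible $\xi$, the following hold.

{\rm(a)} Every joint eigenspace of the operators $t(x;\xi)$ in $\cV$ is an irreducible module for the boundary non-local charges.

{\rm(b)} An operator on $\cV$ commutes with all $t(x;\xi)$ if and only if it lies in the algebra generated by the charges and the $t(x;\xi)$.}

\prf By (\ref{dec}) and Proposition 4.1, a joint eigenspace has the form $\cM_\Lambda\otimes v$ for a single $\Lambda$ and a single vector $v\in S^\Lambda$. So (a) follows from Proposition 2.1.

The projector of $E_*$ onto $S^\Lambda$ commutes with $\cB(\xi)$, and hence belongs to it. By Proposition 4.1, the commutant of $\cB(\xi)$ in $\End\cV$ is therefore
\[
\bigoplus_\Lambda\End\cM_\Lambda\otimes\cB(\xi)|_{S^\Lambda}.
\]
By Proposition 2.1 and Burnside's theorem, $\cQ_N$ maps onto each $\End\cM_\Lambda$. Together with the projectors just mentioned, this gives (b). \finproof

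For $r=0$ the matrix $k(x)$ is scalar and $Q$ can be chosen freely. Proposition 4.2 thus covers the homogeneous $U_q(gl_n)$ invariant chain whenever $q^{2k}\ne1$ for $1\le k\le N$.

\stm{Corollary.}{Let $q>0$, $q\ne1$, and let $Q\ne0$ and $\nu$ be real. Then the transfer matrices of the homogeneous chain are simultaneously diagonalizable. Each $\Lambda=(\alpha,\beta)$, where $\alpha$ has at most $n-r$ rows and $\beta$ at most $r$ rows, contributes exactly $\dim S^\Lambda$ eigenvalues. All these eigenvalues are distinct as functions of $x$, and there are no others. Those belonging to $\Lambda$ have multiplicity
\[
\dim V_\alpha(gl_{n-r})\cdot\dim V_\beta(gl_r),
\]
where $V_\alpha$, $V_\beta$ are the irreducible modules with highest weights $\alpha$, $\beta$.}

\prf Here $\Delta_N\ne0$. Since $J^*=J$, the matrices $t(x)$ are real symmetric for real $x$. By Proposition 4.1 it only remains to find $\dim\cM_\Lambda$. The characters of $\cV$ and of the $S^\Lambda$ are Laurent polynomials in $q,Q$. So $\dim\cM_\Lambda$ is constant on the connected set of complex parameters where $H_N$ is semisimple. At $q=Q=1$ it is given by classical Schur--Weyl duality between $W$ and $GL_{n-r}\times GL_r$. \finproof

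For example, the chain of \cite{Do} with $n=2$ has $2^N$ distinct eigenvalues throughout this range. We now show that the hypothesis of Proposition 4.2 cannot be weakened.

\stm{Proposition 4.3.}{Let $r\ge1$ and $n\ge N+2r$, and let $\nu$ and $\xi$ be arbitrary. If statement {\rm(a)} of Proposition 4.2 holds, then $\Delta_N\ne0$.}

\prf If $q^2=1$, then $t$ is scalar by (\ref{J}). Statement (a) then fails, because the charges commute with the non-scalar operator $g_0$. So let $q^2\ne1$ and assume (a).

{\bf 1.} Let $E$ be a simple $H_N$-module. Evaluation at a joint eigenvector of $\cB(\xi)$ in $E$ embeds the $\cQ_N$-module $\Hom_{H_N}(E,\cV)$ in a joint eigenspace of $t$. This module is therefore zero or irreducible. Hence any embedding $E\to\cV$ can be carried to any other by an $H_N$-endomorphism of $\cV$. In particular, {\it if one embedding of $E$ splits, then all do.}

Give $\cV$ the symmetric bilinear form for which the standard basis is orthonormal. Call the indices $r<a\le n-r$ {\it middle} indices. We use three orthogonal direct summands of $\cV$:
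\begin{itemize}
\item $X_1$ is spanned by the rearrangements of a tensor $u_1$ with $N$ increasing middle indices.
\item $X_2=(\C v_1+\C v_n)^{\otimes N}$.
\item $X_3$ is spanned by the rearrangements of $u=u_0\otimes v_n$ and $u'=v_1\otimes u_0$, where $u_0$ has $N-1$ increasing middle indices.
\end{itemize}
Let $H^A$ be the subalgebra generated by $g_1,\dots,g_{N-1}$, with its standard basis $g_w$, $w\in S_N$.

{\bf 2.} For a middle index $a$, the invariant line spanned by $v_a^{\otimes N}$ splits off. So every invariant line does. The invariants of $X_1$ and $X_2$ are spanned by
\[
e_1=\sum_{w\in S_N}q^{\ell(w)}g_wu_1,\qquad e_2=\bigotimes_{l=0}^{N-1}(v_n+Qq^lv_1).
\]
Every invariant functional on $X_i$ is a multiple of $(e_i,\cdot)$. Splitting therefore forces both of
\[
(e_1,e_1)=\prod_{k=1}^N\frac{1-q^{2k}}{1-q^2},\qquad (e_2,e_2)=\prod_{k=0}^{N-1}(1+Q^2q^{2k})
\]
to be non-zero. In particular $H^A$ is semisimple. As $X_1$ is its regular module, every simple $H_N$-module with $g_0=Q$ splits off $X_1$.

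{\bf 3.} It remains to exclude $1+Q^2q^{-2k}=0$ with $1\le k<N$. Put $\gamma=g_1\cdots g_{N-1}$, so that $\gamma u=v_n\otimes u_0$. Let $X'=H^A(u'-Q\gamma u)$. This space contains $(g_0-Q)X_3$, and it is the $H_N$-submodule generated by $(g_0-Q)X_3$. Hence $g_0=Q$ on the orthogonal complement of $X'$ in $X_3$.

Identify $X'$ with $H^A$. The form on $X'$ becomes
\[
(h,h')\mapsto\tau\big(h^*h'(1+Q^2\gamma\gamma^*)\big),\qquad \tau(g_w)=\delta_{w,1}.
\]
The automorphism $g_i\mapsto g_{N-i}$ takes $\gamma\gamma^*$ to the last Murphy element of $H^A$. That element has the eigenvalue $q^{-2k}$ on the hook $(N-k,1^k)$. So the form on $X'$ is degenerate, and its radical contains a simple module $E$ with $g_0=Q$.

Every homomorphism $\cV\to E$ kills $(g_0-Q)X_3$, and hence kills $X'\supset E$. So this embedding of $E$ does not split, contrary to steps 1 and 2. \finproof

\section{Comments}

The transfer matrix in Proposition 4.2 cannot be replaced by the Hamiltonian. Up to normalization and a constant, the latter is $g_1+\dots+g_{N-1}$ plus a multiple of $g_0$ \cite{Do}. Take $N=5$ and $\Lambda=((3,1,1),\emptyset)$, which occurs in $\cV$ when $n-r\ge3$. On $S^\Lambda$ the generator $g_0$ is scalar. By \cite[Theorem 4.1]{IOO} the energies there are, up to a constant,
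\[
2\cos\frac{\pi m_1}{5}+2\cos\frac{\pi m_2}{5},\qquad 1\le m_1<m_2\le4 .
\]
The pairs $(1,4)$ and $(2,3)$ give the same value. Throughout the range of the Corollary, two multiplets thus share one energy, and the higher conserved quantities separate them.

Our results concern the vector representation on the sites, whereas the commutation relations of \cite{Do} hold in any representation. We have not treated a non-trivial left boundary. There $T_N$ is no longer scalar on $1\otimes E$, and $\partial$ ceases to be a lowering operator in the affine Hecke action. Nor have we determined the commutant when $\Delta_N=0$, or whether some factors of (\ref{Delta}) can be omitted when $n<N+2r$.

\appendix
\section{Appendix}

We show that $C_F$ commutes with multiplication by $P$. This is a known feature of double affine Hecke algebras at critical level, and the computation follows Sahi's duality argument \cite{Sa}. From (\ref{T2}) and (\ref{cross}) one finds that $T_j$ commutes with $z_i$ whenever $s_j$ fixes $z_i$, and that
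\begin{equation}\label{A1}
T_iz_iT_i=z_{i+1}\quad(1\le i<N),\qquad z_1T_0^{-1}-T_0z_1^{-1}=\nu,\qquad (z_NT_N)^2=1 .
\end{equation}
Put $B=z_NT_N$ and $\Gamma=T_{N-1}\cdots T_1$. By the first relation,
\[
Y_N=AB,\qquad A=\Gamma\,T_0z_1^{-1}\,\Gamma^{-1}.
\]
The second relation gives $A^{-1}=A+\nu$. Hence $Y_N+Y_N^{-1}=AB+BA+\nu B$, which commutes with $B$ because $B^2=1$.

For $l<N$, the element $Y_l$ is a word in $TT_NT^{-1}$, where $T=T_{N-1}$, and in the $T_j^{\pm1}$ with $j\le N-2$. The latter commute with $B$. So does the former, since by (\ref{A1}) and the braid relation
\[
TT_NT^{-1}\,z_NT_N=T\,z_{N-1}\,T_NTT_N=z_N\,T^{-1}T_NTT_N=z_NT_N\,TT_NT^{-1}.
\]
Thus $C_F$ commutes with $B$. It also commutes with every $T_i$. Hence it commutes with $z_N=BT_N^{-1}$, and by (\ref{A1}) with every $z_i$.

\end{document}
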